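\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\dF}{d_{\mathcal{F}}}
\newcommand{\Gr}{\mathcal{G}_n(r_0,\gamma,D,\alpha)}

\begin{document}

\title[A direct proof of positive mass stability for graphs]
{A direct proof of intrinsic flat stability of the positive mass
theorem for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

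\begin{abstract}
Huang, Lee and Sormani introduced a class of asymptotically flat graphs
in $\E^{n+1}$ with nonnegative scalar curvature, in which small ADM mass
forces a graph to be close to Euclidean space in volume and in the
intrinsic flat distance. We give a short proof of their theorem and of
its pointed version, with explicit rates. The volume is estimated by
integrating by parts on the level sets, and distances are estimated by
averaging over line segments. The appendix turns these estimates into a
filling. No compactness or rigidity theorem is needed, nor are the
Minkowski and Penrose inequalities.
\end{abstract}

\maketitle

\section{Introduction}

By the Positive Mass Theorem of Schoen--Yau and Witten \cite{SY,Witten},
Euclidean space is the unique minimizer of the ADM mass among complete
asymptotically flat manifolds with nonnegative scalar curvature. A
manifold of small mass may still contain deep, thin wells, so it need not
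be Gromov--Hausdorff close to Euclidean space. Lee and Sormani \cite{LS}
conjectured that it is close in the intrinsic flat distance $\dF$ of
Sormani and Wenger \cite{SW}, and they verified this under rotational
symmetry. Stability after the excision of a set with small boundary area
was proven by Dong and Song \cite{DS} in dimension three, and a preprint
of Wang and Zhang \cite{WZ} extends this to all dimensions. See
\cite{Survey} for the status of the intrinsic flat conjecture.

This paper concerns graphs in $\E^{n+1}$. For these, Lam \cite{Lam}
proved that the mass is nonnegative, Huang and Wu \cite{HW} proved
rigidity, and Huang and Lee \cite{HL} proved stability in the extrinsic
flat topology. Huang, Lee and Sormani \cite{HLS} studied intrinsic flat
stability in the following class. We write $B(r)$ for the closed ball of
radius $r$ about $0\in\E^n$, and $S_m(|x|)$ for the function whose graph
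is the Schwarzschild manifold of mass $m$. In dimension three
$S_m(s)=\sqrt{8m(s-2m)}$. In dimensions three and four $S_0=0$, and
$S_m(s)\to\infty$ as $s\to\infty$ if $m>0$.

\begin{defn}[\cite{HLS}]\label{def-class}
Let $n\ge3$, $r_0,\gamma,D>0$ and $\alpha<0$. A smooth complete
Riemannian manifold $(M^n,g)$, possibly with boundary, with nonnegative
scalar curvature and ADM mass $m$, belongs to $\Gr$ if it has a smooth
Riemannian isometric embedding $\Psi:M\to\E^{n+1}$ onto the graph of a
function
$f\in C^\infty(\E^n\setminus\overline U)\cap C^0(\E^n\setminus U)$,
where $U\subset B(r_0/2)$ is open, such that:
\begin{enumerate}
\item[(a)] Either $U$ and $\partial M$ are empty, or $f$ is constant on
each component of $\partial U$ and $|Df(x)|\to\infty$ as
$x\to\partial U$.
\item[(b)] Almost every level set $f^{-1}(h)$ has strictly positive mean
curvature and is outward-minimizing. The latter means that its area does
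not exceed the perimeter of any region containing the region it encloses.
\item[(c)] $|Df|\le\gamma$ for $|x|\ge r_0/2$, and $|Df|\to0$ at
infinity.
\item[(d)] If $n\ge5$, then $f$ has a finite limit at infinity. If $n=3$
or $4$, there is $\Lambda\in\R$ with
$|f(x)-\Lambda-S_m(|x|)|\le\gamma|x|^\alpha$ for $|x|\ge r_0$.
\item[(e)] Every point of $\Omega(r_0)$ is within distance $D$ of
$\Sigma(r_0)$ in $M$, where
\[
\Omega(r)=\Psi^{-1}(B(r)\times\R),\qquad
\Sigma(r)=\Psi^{-1}(\partial B(r)\times\R).
\]
\end{enumerate}
\end{defn}

Our estimates are expressed in terms of
\be
\mu=\begin{cases} m\log(1/m)&\text{if }n=3,\\ m&\text{if }n\ge4,\end{cases}
\qquad\text{and}\qquad \eta=\mu^{1/(2n+2)},
\ee
with $\mu=0$ when $m=0$. Both tend to zero with $m$, so the following
theorem contains the main theorem of \cite{HLS}, which is Theorem~1.3
there.

\begin{thm}\label{thm-main}
Let $n\ge3$, $r_0,\gamma,D>0$, $\alpha<0$ and $r\ge r_0$. There are
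$\delta,C>0$, depending only on $n,\gamma,D,\alpha,r$, such that every
$M\in\Gr$ of ADM mass $m<\delta$ satisfies
\be
\dF\big(\Omega(r),B(r)\big)\le C\eta
\qquad\text{and}\qquad
|\vol(\Omega(r))-\vol(B(r))|\le C\mu .
\ee
Here $\Omega(r)$ may carry either the distance restricted from $M$ or its
own length distance.
\end{thm}

The same construction gives pointed convergence. Let $B_p(R)$ denote the
closed ball of radius $R$ about $p$ in $M$.

\begin{thm}\label{thm-pted}
Let $n\ge3$, $r_0,\gamma,D,R>0$ and $\alpha<0$. There are $\delta,C>0$,
depending only on these numbers, with the following property. If
$M\in\Gr$ has ADM mass $m<\delta$ and $p\in\Sigma(r_0)$, then
\be
|\vol(B_p(R))-\vol(B(R))|\le C\eta .
\ee
Moreover, whenever $B_p(R)\subset M$ is an integral current space,
\be
\dF\big(B_p(R),B(R)\big)\le C\eta .
\ee
\end{thm}

The last proviso only ensures that $\dF$ is defined, and for given $M$
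and $p$ it holds for almost every $R$. Thus if $M_j\in\Gr$ have masses
tending to zero and $p_j\in\Sigma_j(r_0)$, then $(M_j,p_j)$ converges to
$\E^n$ in the pointed intrinsic flat sense and the volumes of balls
converge. This is \cite[Theorem~1.4]{HLS}.

We know of two earlier proofs of the qualitative form of
Theorem~\ref{thm-main}. The original one extracts a limit space by
Wenger's compactness theorem and an Arzel\`a--Ascoli theorem, and then
identifies the limit. The identification needs a rigidity theorem for
mass-preserving $1$-Lipschitz maps on integral current spaces (see
\cite{HLS-corr}), which was supplied by Del Nin and Perales \cite{DNP};
see also Basso, Creutz and Soultanis \cite{BCS}. The second proof is due
to Allen and Perales \cite{AP} for entire graphs and to Huang, Lee and
Perales \cite{HLP} in general. It caps off the inner boundary and applies
the extension to manifolds with boundary \cite{AP} of the ``volume above
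distance below'' theorem of Allen, Perales and Sormani \cite{APS}. Both
proofs obtain volume convergence from the height estimate of Huang and
Lee \cite{HL}. That estimate rests on the mean convexity theorem of Huang
and Wu, the Minkowski inequality for outward-minimizing hypersurfaces, an
ODE comparison and, in low dimensions, a maximum principle for the scalar
curvature operator.

The proof below uses none of these results. As in \cite{HL}, we start
from Lam's bound for a weighted mean curvature integral on each level
set. The new step is the identity \eqref{key}, which converts this bound
directly into a bound on volume, with no need to trap the graph in a thin
slab. We have not found this argument, or the resulting rates, in the
literature.

Our passage from volume to distance follows the strategy of Allen and
Sormani \cite{AS} and of \cite{APS}: most geodesics of the background
metric have almost the right length, and overlapping balls upgrade this
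to a uniform estimate on a large set. Here it reduces to the Euclidean
case of the segment inequality of Cheeger and Colding \cite{CC}, which is
an application of Fubini's theorem. Segments that meet the inner boundary
are discarded, so there is nothing to cap off. As in \cite{DS}, the
coarea formula selects a good set with controlled boundary.

Section~\ref{sect-back} recalls the standard facts about currents and
graphs that we use. In Section~\ref{sect-geom} we bound the inner
boundary and the volume, and in Section~\ref{sect-dist} we construct the
good set. Theorems~\ref{thm-main} and~\ref{thm-pted} are deduced in
Sections~\ref{sect-main} and~\ref{sect-pted}, using a filling lemma that
is proven in the appendix.

\section{Background}\label{sect-back}

\subsection{Currents and the Intrinsic Flat Distance}

We use the integral currents of Ambrosio and Kirchheim \cite{AK} and
write $\mass$ for their mass. By definition \cite{SW}, the intrinsic flat
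distance between integral current spaces $(X_1,d_1,T_1)$ and
$(X_2,d_2,T_2)$ is the infimum of $\mass(P)+\mass(Q)$ over all distance
preserving maps $\iota_k:X_k\to Z$ into a complete metric space and all
integral currents $P,Q$ in $Z$ with
\[
\iota_{1\#}T_1-\iota_{2\#}T_2=P+\partial Q .
\]
Pushing forward by a Lipschitz map $F$ commutes with $\partial$ and
multiplies the mass of a $k$-current by at most $\Lip(F)^k$.

A Borel subset $A$ of a compact oriented Riemannian manifold $\Omega$
defines a current $\cur A$ of mass $\vol(A)$. We set
$\Per(A)=\mass(\partial\cur A)$, which includes any part of the boundary
lying in $\partial\Omega$. The current $\cur A$ is integral exactly when
$\Per(A)<\infty$. In that case the slicing theorem
\cite[Theorems 5.6 and 5.7]{AK} shows that, for a Lipschitz function $w$,
the set $A\cap\{w\le t\}$ has finite perimeter for almost every $t$, and
that each interval $(a,b)$ contains a $t$ with
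\be\label{slice}
\Per(A\cap\{w\le t\})\le\Per(A)+\frac{\Lip(w)}{b-a}\vol(A\cap\{a<w<b\}).
\ee
Finally, if $T$ is an integral current in $\Omega$, then
$[0,\lambda]\times T$ is an integral current of mass $\lambda\mass(T)$ in
the Riemannian product $[0,\lambda]\times\Omega$, and
\be\label{product}
\partial([0,\lambda]\times T)
=\{\lambda\}\times T-\{0\}\times T-[0,\lambda]\times\partial T;
\ee
see \cite[4.1.8]{Federer}.

\subsection{Graphs and Their Level Sets}\label{sect-graphs}

Fix $M\in\Gr$ and $r\ge r_0$. We identify $M$ with $\E^n\setminus U$ by
vertical projection, which also orients $M$. Then
$g=g_{\E^n}+df\otimes df$ and $\Omega:=\Omega(r)=B(r)\setminus U$. Define
$\theta\in[0,\pi/2)$ and $W$ by
\[
\tan\theta=|Df|,\qquad W=\sec\theta=\sqrt{1+|Df|^2}.
\]
The volume element of $g$ is $W\,dx$, and $|v|\le|v|_g\le W|v|$ for every
vector $v$. For subsets of $M$, the symbols $\vol$ and $\Per$ refer to
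$g$. All integrals are Euclidean, and $|A|$ is the Euclidean volume of a
region or the Euclidean area of a hypersurface. We write $B(x,s)$ for the
closed Euclidean ball of radius $s$ about $x$. The letter $C$ denotes
positive constants depending only on $n,\gamma,D,\alpha,r$, and $m$ is
assumed small in terms of the same data. In particular $m\le 1/e$.

Let $d_\Omega$ be the length distance of $\Omega$, and let $d$ be either
$d_\Omega$ or the distance restricted from $M$. As observed in
\cite{HLS},
\be\label{diam}
|x-y|\le d(x,y)\le d_\Omega(x,y)\le L:=2D+\pi r\sqrt{1+\gamma^2}
\qquad\text{for } x,y\in\Omega .
\ee
Indeed, (e) joins each point of $\Omega(r_0)$ to $\Sigma(r_0)$. Any two
points of the annulus $\{r_0\le|x|\le r\}$ are joined within it by a path
of Euclidean length at most $2(r-r_0)+\pi r_0\le\pi r$, to which (c)
applies. It follows that $M$ is connected and that $f$ oscillates by at
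most $L$ on $\Omega$.

Consider the vector field $X=W^{-2}\big((\Delta f)Df-D^2f(Df)\big)$. The
Gauss equation, in the form given by Reilly \cite{Reilly} and Lam
\cite{Lam}, and the definition of the ADM mass of a graph \cite{Lam,HLS}
read
\be\label{div}
\Div X=\Scal\ge0,\qquad
c_nm=\lim_{s\to\infty}\int_{|x|=s}X\cdot\frac{x}{|x|},
\ee
where $c_n=2(n-1)|\partial B(1)|$.

By (d), $f$ has a limit $f_\infty\in(-\infty,\infty]$ at infinity. Call
$h\ne f_\infty$ \emph{good} if it is a regular value of $f$, is not taken
on $\partial U$, and its level set satisfies (b). Almost every $h$ is
good, by Sard's theorem. A good level set is a compact smooth
hypersurface. None of its components encloses another, since otherwise
the outermost components would bound a competitor of smaller perimeter.
On each component let $\nu$ be the outward unit normal, $H>0$ the mean
curvature (the tangential divergence of $\nu$), and $\nabla$ the
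tangential gradient. Then
\be\label{X}
X=H\sin^2\theta\;\nu-\tan\theta\;\nabla\theta .
\ee
To check this, note that $X$ is unchanged when $f$ is replaced by $-f$,
so we may assume that $Df=u\nu$ on the component, where $u=|Df|$. Then
$\Delta f=uH+\partial_\nu u$ and $D^2f(Df)=u\,Du$. Hence
$W^2X=u^2H\nu-u\nabla u$, and $\nabla u=W^2\nabla\theta$.

If $f$ is constant, then $M=\E^n$ and both theorems are trivial. We
assume from now on that it is not.

\section{Geometric Estimates}\label{sect-geom}

The normal part of \eqref{X} gives Lam's inequality, which controls the
inner boundary. The tangential part will control the volume.

\subsection{The Inner Boundary Is Small}

Since $|Df|$ blows up at $\partial M$, we first remove a thin collar.

\begin{lem}\label{lem-flux}
We have $m>0$. There is a smooth closed connected domain
$N\subset\E^n\setminus\overline U$, containing $\{|x|\ge r_0\}$ in its
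interior, each of whose boundary components is a component of a good
level set, such that
\be\label{small}
\vol(M\setminus N)+|\partial N|+|\E^n\setminus N|\le Cm .
\ee
Moreover,
\be\label{flux}
\int_\Gamma|X\cdot\nu|=\int_\Gamma H\sin^2\theta\le c_nm
\ee
for $\Gamma=\partial N$, and for $\Gamma=\Gamma_h:=N\cap f^{-1}(h)$
whenever $h\notin f(\partial N)$ is good.
\end{lem}

\begin{proof}
If $\partial M$ is empty, let $N=M$. Otherwise, note that $f$ is smooth
up to the boundary as a function on the manifold $M$, being a coordinate
of $\Psi$. Its $g$-gradient has length $\sin\theta$, which tends to $1$
at $\partial M$. So each of the finitely many components of $\partial M$
has a collar foliated by components of level sets. Obtain $N$ by removing
thin collars that end at good levels. Since $N$ is connected and
unbounded, $\nu$ points into $N$ along $\partial N$.

Let $N'$ be either $N$ or the part of $N$ lying outside all components of
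$\Gamma_h$. In the second case $\partial N'$ consists of all of
$\Gamma_h$ and some components of $\partial N$. In both cases $\nu$
points into $N'$, so \eqref{div}, \eqref{X} and the divergence theorem
give
\[
c_nm=\int_{N'}\Scal+\int_{\partial N'}H\sin^2\theta .
\]
All integrands are nonnegative, which proves \eqref{flux}. As $f$ is not
constant on $N$, one of these $\Gamma_h$ is nonempty, and hence $m>0$.

We may therefore take the collars so thin that $\vol(M\setminus N)\le m$
and $\sin^2\theta\ge1/2$ on $\partial N$. Integrating the divergence of
the position vector over $\partial N$ and over $\E^n\setminus N$, we get
\[
(n-1)|\partial N|=\int_{\partial N}H\,x\cdot\nu\le2rc_nm,
\qquad
n|\E^n\setminus N|=\int_{\partial N}x\cdot\nu\le r|\partial N|.
\qedhere
\]
\end{proof}

Set $E=N\cap B(r)$. Since $f$ is locally constant on $\partial N$,
\eqref{small} and (c) give $\Per(E)\le C$.

\subsection{Volume Bounds}

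\begin{prop}\label{prop-vol}
We have
\be\label{excess}
\int_E(W-1)\le C\mu .
\ee
Consequently, every Borel set $A\subset\Omega$ satisfies
\be\label{vol}
|A|\le\vol(A)\le|A|+C\mu .
\ee
\end{prop}

\begin{proof}
Let
\[
\varphi(x)=\int_0^{|x|}\frac{s\,ds}{(1+s^2)^{(n-1)/2}},
\qquad
Y=D\varphi=\frac{x}{(1+|x|^2)^{(n-1)/2}} .
\]
Then $|Y|\le1$. Along any hypersurface $\Gamma$, writing $x^\top$ for the
tangential part of $x$, we have
\be\label{divY}
\Div_\Gamma Y=(n-1)\frac{1+|x|^2-|x^\top|^2}{(1+|x|^2)^{(n+1)/2}}
\ge\frac{n-1}{(1+|x|^2)^{(n+1)/2}} .
\ee
On the closed hypersurface $\Gamma_h$, the first variation formula for
the field $\theta Y$ says that
\[
\int_{\Gamma_h}\big(\theta\Div_{\Gamma_h}Y+\nabla\theta\cdot Y\big)
=\int_{\Gamma_h}\theta H\,Y\cdot\nu .
\]
By \eqref{X}, $\nabla\theta=H\sin\theta\cos\theta\,\nu-X/|Df|$. Therefore
\be\label{key}
\int_{\Gamma_h}\theta\Div_{\Gamma_h}Y
=\int_{\Gamma_h}(\theta-\sin\theta\cos\theta)H\,Y\cdot\nu
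+\int_{\Gamma_h}\frac{X\cdot Y}{|Df|} .
\ee
Since
$0\le\theta-\sin\theta\cos\theta=2\int_0^\theta\sin^2t\,dt\le\pi\sin^2\theta$,
the first term on the right is at most $\pi c_nm$ by \eqref{flux}.

We bound the second term after integrating in $h$. Fix $x_0$ with
$|x_0|=r$, and let $J=[f(x_0)-L,f(x_0)+L]$, which contains $f(E)$. Take
an interval $[a,b]\subset J\setminus\{f_\infty\}$ whose endpoints are good
and not in $f(\partial N)$. The smooth domain $K=N\cap\{a\le f\le b\}$ is
compact, and $\partial K\subset\Gamma_a\cup\Gamma_b\cup\partial N$. We
have
\[
X\cdot Y=\Div(\varphi X)-\varphi\Scal\le\Div(\varphi X),
\]
and $X=0$ wherever $Df=0$. So the coarea formula, the divergence theorem
and \eqref{flux} give
\be\label{second}
\int_a^b\!\int_{\Gamma_h}\frac{X\cdot Y}{|Df|}\,dh
=\int_KX\cdot Y
\le\int_{\partial K}\varphi\,|X\cdot\nu|
\le3c_nm\sup_K\varphi .
\ee
If $n\ge4$, then $\varphi\le1$ everywhere. If $n=3$, then (d) shows that
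each $x\in K$ with $|x|\ge r$ satisfies
\[
\sqrt{8m(|x|-2m)}\le f(x_0)+L-\Lambda+\gamma r^\alpha
\le S_m(r)+L+2\gamma r^\alpha\le C .
\]
Thus $|x|\le C/m$ and $\varphi=\frac12\log(1+|x|^2)\le C\log(1/m)$ on
$K$. In every dimension, then, the right side of \eqref{second} is at
most $C\mu$.

Now integrate \eqref{key} over $[a,b]$, and let $[a,b]$ exhaust each of
the at most two components of $J\setminus\{f_\infty\}$. The integrand on
the left is nonnegative, and $\Div_{\Gamma_h}Y\ge1/C$ in $B(r)$ by
\eqref{divY}. Using the coarea formula again, we obtain
\[
\int_E\theta\tan\theta=\int_J\int_{\Gamma_h\cap E}\theta\,dh
\le C\int_J\int_{\Gamma_h}\theta\Div_{\Gamma_h}Y\,dh\le C\mu .
\]
Since $1-\cos\theta\le\theta\sin\theta$, we have
$W-1\le\theta\tan\theta$, and \eqref{excess} follows. Combining it with
\eqref{small} gives \eqref{vol}.
\end{proof}

\begin{rmrk}
For the Schwarzschild graph,
$W=(1-2m|x|^{2-n})^{-1/2}\ge1+m|x|^{2-n}$ and $|U|=o(m)$. So the rate of
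the volume estimate in Theorem~\ref{thm-main} is optimal when $n\ge4$.
Note also that the outward-minimizing hypothesis serves only to exclude
nested components, and that for $n=4$ condition (d) serves only to
provide the limit $f_\infty$.
\end{rmrk}

\section{Distances on a Large Subset}\label{sect-dist}

Points deep in a well are far from most other points, so $d(x,y)$ cannot
be close to $|x-y|$ on all of $\Omega$. We show that it is close on
average, and then keep the points at which the average error is small.

\begin{prop}\label{prop-good}
There is a compact set $G\subset E$ with $\Per(G)\le C$ such that
\begin{align}
|B(r)\setminus G|&\le C\eta^{n+1},\label{G-large}\\
|G\cap B(x,\eta)|&\ge\eta^n/C&&\text{for all }x\in B(r),\label{G-dense}\\
d(x,x')&\le|x-x'|+C\eta&&\text{for all }x,x'\in G.\label{G-dist}
\end{align}
\end{prop}

\begin{proof}
For $x,y\in\Omega$ put
\[
\sigma(x,y)=d(x,y)-|x-y|\in[0,L],\qquad \psi(x)=\int_E\sigma(x,y)\,dy .
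\]
Fix $v\in B(2r)$, and consider the points $x\in E$ with $x+v\in E$. If
the segment from $x$ to $x+v$ misses $\partial N$, then it lies in $E$,
and measuring its length in $g$ gives
\[
\sigma(x,x+v)\le|v|\int_0^1(W-1)(x+sv)\,ds .
\]
The remaining points $x$ lie in
$\{z-sv: z\in\partial N,\ 0\le s\le1\}$, a set of measure at most
$|v|\,|\partial N|$. By Fubini's theorem, \eqref{excess} and
\eqref{small},
\[
\int_{E\cap(E-v)}\sigma(x,x+v)\,dx
\le|v|\int_E(W-1)+L|v|\,|\partial N|\le C\mu .
\]
Integrating in $v$ yields $\int_E\psi\le C\mu$.

It follows that $E\cap\{\psi>\sqrt\mu\}$ has Euclidean volume at most
$C\sqrt\mu$, and by \eqref{vol} the same holds for its volume in $g$. The
function $\psi$ is $2|E|$-Lipschitz with respect to $d_\Omega$, by
\eqref{diam}. So \eqref{slice} provides $t\in(\sqrt\mu,2\sqrt\mu)$ such
that
\[
G=E\cap\{\psi\le t\}
\]
has $\Per(G)\le C$. Since $\sqrt\mu=\eta^{n+1}$ and
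$|B(r)\setminus E|\le Cm$, we have \eqref{G-large}. For $x\in B(r)$ and
$\eta\le r$, the set $B(r)\cap B(x,\eta)$ contains a ball of radius
$\eta/2$. Hence \eqref{G-large} implies \eqref{G-dense} once $\eta$ is
small.

Finally, let $x,x'\in G$. For each $y\in G\cap B(x,\eta)$,
\[
d(x,x')\le d(x,y)+d(x',y)\le|x-x'|+2\eta+\sigma(x,y)+\sigma(x',y).
\]
Average over these $y$. By \eqref{G-dense}, the last two terms contribute
at most $C\eta^{-n}(\psi(x)+\psi(x'))\le C\eta$. This proves
\eqref{G-dist}.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sect-main}

We need the following lemma, which is proven in the appendix.

\begin{lem}\label{lem-fill}
Let $A\subset\Omega$ and $A'\subset\E^n$ be bounded sets of finite
perimeter, and let $G\subset A\cap A'\cap E$ be a nonempty compact set of
finite perimeter. If $\lambda>0$ and $d(x,y)\le|x-y|+2\lambda$ for all
$x,y\in G$, then
\[
\dF\big((A,d),A'\big)\le\vol(A\setminus G)+|A'\setminus G|
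+2^{(n+1)/2}\lambda\big(\vol(G)+\Per(G)\big).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By \eqref{small} and \eqref{vol},
\[
|B(r)|-Cm\le\vol(\Omega)\le|B(r)|+C\mu ,
\]
which is the volume estimate. Let $G$ be the set from
Proposition~\ref{prop-good}. Then $\vol(G)+\Per(G)\le C$, and both
$\vol(\Omega\setminus G)$ and $|B(r)\setminus G|$ are at most $C\eta$ by
\eqref{vol} and \eqref{G-large}. By \eqref{G-dist}, Lemma~\ref{lem-fill}
applies with $A=\Omega$, $A'=B(r)$ and $\lambda=C\eta$. It gives
$\dF(\Omega,B(r))\le C\eta$.
\end{proof}

\section{Proof of Pointed Convergence}\label{sect-pted}

The gradient bound keeps a base point on $\Sigma(r_0)$ close to the good
set, and this is all we need to know about it.

\begin{proof}[Proof of Theorem~\ref{thm-pted}]
Take $r=r_0+R+1$ and let $d$ be the distance restricted from $M$. Since
$g\ge g_{\E^n}$, we have $B_p(R)\subset B(p,R)\subset B(r)$. Let $G$ be
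the set from Proposition~\ref{prop-good}, with $\eta$ small compared with
$r_0$ and $R$.

By \eqref{G-dense} there is $q\in G$ with $|p-q|\le\eta$. The segment
from $p$ to $q$ lies in $\{|x|>r_0/2\}$, so
$d(p,q)\le\eta\sqrt{1+\gamma^2}$ by (c). With \eqref{G-dist}, this gives
\[
d(p,x)\le|p-x|+C\eta\qquad\text{for all }x\in G .
\]
Thus for $s\in[R-\eta,R]$ the compact set $G_s=G\cap B_p(s)$ contains
$G\cap B(p,R-C\eta)$. By \eqref{G-large} and \eqref{vol},
\be\label{balls}
|B(p,R)\setminus G_s|\le C\eta
\qquad\text{and}\qquad
\vol(B_p(R)\setminus G_s)\le C\eta .
\ee
The volume estimate follows, because
\[
|B(R)|-C\eta\le|G_R|\le\vol(B_p(R))\le|B(R)|+C\mu .
\]

By \eqref{balls}, $\vol(G_R\setminus G_{R-\eta})\le C\eta$. Applying
\eqref{slice} to $G$ and $w=d(p,\cdot)$, we find $s\in(R-\eta,R)$ with
$\Per(G_s)\le C$. Now use Lemma~\ref{lem-fill} with $A=B_p(R)$,
$A'=B(p,R)$, $\lambda=C\eta$ and $G_s$ in place of $G$. By \eqref{balls},
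it gives $\dF(B_p(R),B(R))\le C\eta$.
\end{proof}

\section{Appendix}

Lemma~\ref{lem-fill} is a variant of estimates of Lakzian and Sormani
\cite[Theorem~4.6]{LaS} and of Allen, Perales and Sormani
\cite[Section~3]{APS}; compare also the appendix of \cite{HLS}. Those
arguments construct a metric on a cylinder joining the two spaces. We
instead combine the usual metric on a disjoint union
\cite[Section~7.3]{BBI} with the classical affine homotopy of currents
\cite[4.1.9]{Federer}, carried out in $\ell^\infty$.

\begin{proof}[Proof of Lemma~\ref{lem-fill}]
On the disjoint union $Z=\Omega\sqcup\E^n$, keep the distance $d$ on
$\Omega$ and the Euclidean distance on $\E^n$, and set
\[
d_Z(x,y)=\min_{z\in G}\big(d(x,z)+\lambda+|z-y|\big)
\qquad\text{for }x\in\Omega,\ y\in\E^n .
\]
This expression is $1$-Lipschitz in each variable. The remaining triangle
inequalities are
\[
d(x,x')\le d_Z(x,y)+d_Z(x',y)
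\qquad\text{and}\qquad
|y-y'|\le d_Z(x,y)+d_Z(x,y').
\]
They follow, respectively, from $d(z,z')\le|z-z'|+2\lambda$ and
$|z-z'|\le d(z,z')$ for $z,z'\in G$. So $Z$ is a separable metric space,
and it embeds isometrically in $\ell^\infty$. We obtain distance
preserving maps $\iota_1:(\Omega,d)\to\ell^\infty$ and
$\iota_2:\E^n\to\ell^\infty$ with
$\|\iota_1(x)-\iota_2(x)\|=\lambda$ for $x\in G$.

Define $F:[0,\lambda]\times G\to\ell^\infty$ by
\[
F(s,x)=\Big(1-\frac s\lambda\Big)\iota_1(x)+\frac s\lambda\,\iota_2(x).
\]
Then $\|F(s,x)-F(s',x')\|\le|s-s'|+d_\Omega(x,x')$, so $F$ is
$\sqrt2$-Lipschitz for the distance of the Riemannian product
$[0,\lambda]\times\Omega$. Extend it to that product, one coordinate at a
time, with the same Lipschitz constant. By \eqref{product},
\[
\iota_{1\#}\cur A-\iota_{2\#}\cur{A'}=P+\partial Q,
\]
where
\begin{align*}
P&=\iota_{1\#}\cur{A\setminus G}-\iota_{2\#}\cur{A'\setminus G}
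-F_\#\big([0,\lambda]\times\partial\cur G\big),\\
Q&=-F_\#\big([0,\lambda]\times\cur G\big).
\end{align*}
These are integral currents, and
\begin{align*}
\mass(P)&\le\vol(A\setminus G)+|A'\setminus G|+2^{n/2}\lambda\Per(G),\\
\mass(Q)&\le2^{(n+1)/2}\lambda\vol(G).
\end{align*}
The lemma follows from the definition of $\dF$.
\end{proof}

\begin{thebibliography}{HLS22}

\bibitem[AK00]{AK}
L.~Ambrosio and B.~Kirchheim, \emph{Currents in metric spaces},
Acta Math. \textbf{185} (2000), 1--80.

\bibitem[AP20]{AP}
B.~Allen and R.~Perales, \emph{Intrinsic flat stability of manifolds with
boundary where volume converges and distance is bounded below},
arXiv:2006.13030.

\bibitem[APS20]{APS}
B.~Allen, R.~Perales and C.~Sormani, \emph{Volume above distance below},
arXiv:2003.01172.

\bibitem[AS20]{AS}
B.~Allen and C.~Sormani, \emph{Relating notions of convergence in
geometric analysis}, Nonlinear Anal. \textbf{200} (2020).

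\bibitem[BBI01]{BBI}
D.~Burago, Y.~Burago and S.~Ivanov, \emph{A Course in Metric Geometry},
Amer. Math. Soc., 2001.

\bibitem[BCS22]{BCS}
G.~Basso, P.~Creutz and E.~Soultanis, \emph{Filling minimality and
Lipschitz-volume rigidity of convex bodies among integral current
spaces}, arXiv:2209.12545.

\bibitem[CC96]{CC}
J.~Cheeger and T.~H. Colding, \emph{Lower bounds on Ricci curvature and
the almost rigidity of warped products}, Ann. of Math. \textbf{144}
(1996), 189--237.

\bibitem[DP22]{DNP}
G.~Del Nin and R.~Perales, \emph{Rigidity of mass-preserving
$1$-Lipschitz maps from integral current spaces into $\R^n$},
arXiv:2210.06406.

\bibitem[DS25]{DS}
C.~Dong and A.~Song, \emph{Stability of Euclidean 3-space for the
positive mass theorem}, Invent. Math. \textbf{239} (2025).

\bibitem[Fed69]{Federer}
H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[HL15]{HL}
L.-H. Huang and D.~A. Lee, \emph{Stability of the positive mass theorem
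for graphical hypersurfaces of Euclidean space}, Comm. Math. Phys.
\textbf{337} (2015); arXiv:1405.0640.

\bibitem[HLP22]{HLP}
L.-H. Huang, D.~A. Lee and R.~Perales, \emph{Intrinsic flat convergence
of points and applications to stability of the positive mass theorem},
Ann. Henri Poincar\'e \textbf{23} (2022); arXiv:2010.07885.

\bibitem[HLS17]{HLS}
L.-H. Huang, D.~A. Lee and C.~Sormani, \emph{Intrinsic flat stability of
the positive mass theorem for graphical hypersurfaces of Euclidean
space}, J. Reine Angew. Math. \textbf{727} (2017); arXiv:1408.4319.

\bibitem[HLS22]{HLS-corr}
L.-H. Huang, D.~A. Lee and C.~Sormani, Corrigendum to \cite{HLS},
J. Reine Angew. Math. \textbf{785} (2022).

\bibitem[HW13]{HW}
L.-H. Huang and D.~Wu, \emph{Hypersurfaces with nonnegative scalar
curvature}, J. Differential Geom. \textbf{95} (2013), 249--278.

\bibitem[Lam10]{Lam}
M.-K.~G. Lam, \emph{The graphs cases of the Riemannian positive mass and
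Penrose inequalities in all dimensions}, arXiv:1010.4256.

\bibitem[LaS13]{LaS}
S.~Lakzian and C.~Sormani, \emph{Smooth convergence away from singular
sets}, Comm. Anal. Geom. \textbf{21} (2013), 39--104.

\bibitem[LS14]{LS}
D.~A. Lee and C.~Sormani, \emph{Stability of the positive mass theorem
for rotationally symmetric Riemannian manifolds}, J. Reine Angew. Math.
\textbf{686} (2014); arXiv:1104.2657.

\bibitem[Rei73]{Reilly}
R.~C. Reilly, \emph{On the Hessian of a function and the curvatures of
its graph}, Michigan Math. J. \textbf{20} (1973), 373--383.

\bibitem[Sor26]{Survey}
C.~Sormani, \emph{Geometric stability of the Schoen--Yau zero mass
theorem}, arXiv:2604.17599.

\bibitem[SW11]{SW}
C.~Sormani and S.~Wenger, \emph{The intrinsic flat distance between
Riemannian manifolds and other integral current spaces}, J. Differential
Geom. \textbf{87} (2011), 117--199.

\bibitem[SY79]{SY}
R.~Schoen and S.-T. Yau, \emph{On the proof of the positive mass
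conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979),
45--76.

\bibitem[Wit81]{Witten}
E.~Witten, \emph{A new proof of the positive energy theorem}, Comm. Math.
Phys. \textbf{80} (1981), 381--402.

\bibitem[WZ26]{WZ}
G.~Wang and Y.~Zhang, \emph{Stability of the Riemannian positive mass
theorem in all dimensions}, arXiv:2609.01540.

\end{thebibliography}

\end{document}
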